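# Game of Coding: Shannon Capacity with a Vanishing Fraction of Honest Nodes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Classical error correction needs an honest majority. The game of coding replaces this requirement with an incentive: the adversary is rewarded only when the data collector accepts the reports. Its equilibrium has so far been determined for repetition codes. In this paper, we solve the game over all codes, acceptance regions and estimators, in the limit of many nodes. Suppose that $h$ of the $N$ nodes are honest and that their noise is uniform. At equilibrium, the reports are accepted with probability tending to one and deliver $\min\{C,\ \lim h\log N/N\}$ nats per node, where $C$ is the Shannon capacity of an honest node. Thus about $CN/\log N$ honest nodes are necessary and sufficient for the accuracy of a fully honest system. The optimal code is public, deterministic and independent of the utility functions. We obtain the corresponding formula for a wide class of bounded noises and for Gaussian noise. For computing applications, we construct a real linear code of rate tending to one that meets the optimal trust threshold on fixed-point data with a quadratic-time decoder. We also show that, for high-dimensional reports, every linear code keeps its all-honest least-squares accuracy against any number of rational adversaries below its minimum distance.

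## I. Introduction

The protection offered by a code depends on how many of its symbols can be trusted. A Reed–Solomon code of dimension $K$ corrects $t$ adversarial symbols only if at least $t+K$ symbols are honest. Even a decoder that is told which symbols to erase needs $K$ honest ones. In either case, the honest nodes must carry all of the information.

Akbari Nodehi, Cadambe and Maddah-Ali [1] observed that adversaries in decentralized systems are paid only when their reports are accepted. They introduced the *game of coding*, a Stackelberg game in which a data collector (DC) commits to an acceptance region, and the adversary then trades estimation error against the probability of acceptance. They solved it for two nodes, a repetition code and a threshold test. Later work treats more nodes [2], unknown utilities [3], vector-valued data [4] and data-dependent attacks [5]. To our knowledge, all of these equilibria concern repetition codes. The extension to general codes is raised in [1], and the survey [6] asks which properties of a code determine its quality in the game.

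This paper determines the best that any code can do. The answer exceeds the erasure bound by an unbounded factor. The adversarial nodes can be made to carry almost all of the information, while a vanishing fraction of honest nodes checks it.

Several neighboring ideas deserve credit. In keyless authentication, a decoder that may declare an attack can retain the no-adversary capacity. There, the adversary sees the codeword not at all [7], through noise [8], or causally [9]. Our adversary knows the entire codeword in advance and replaces all but $o(N)$ of its symbols. The theory of deterministic identification shows that $h$ continuous noisy symbols can test a claim of order $h\log h$ nats [10], [11]. In that setting the receiver knows which symbols are authentic and which claim it is testing, and the DC knows neither. Our union bound over attacks is in the style of arbitrarily varying channels [12]. Our converse hides a shift inside a mixture, as in Huber's contamination model [13]. The scale $1/\sqrt{\log N}$ at which a Gaussian shift can be hidden appears in [14].

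### A. Applications and Motivation

In decentralized storage and relaying, the encoder knows the data and may use any code. The question is how much can be retrieved from nodes that are mostly untrusted. In outsourced computation, the code must commute with the task, which in practice means that it must be linear. We treat two such settings: fixed-point linear algebra, and tasks with high-dimensional real outputs such as gradients.

### B. Main Contributions of This Paper

1. We find the exact rate at which a message can be delivered without the adversary being able to substitute another one, as a function of the number of honest nodes (Theorem 1).
2. We determine the asymptotic Stackelberg equilibrium when the DC chooses the code, the acceptance region and the estimator (Theorem 2).
3. For fixed-point data, we meet the optimal trust threshold with an efficiently decodable linear code that is a vanishing perturbation of the uncoded assignment (Theorem 3).
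4. For high-dimensional reports, we show that the detection radius of any linear code becomes its correction radius, with no first-order loss of accuracy (Theorem 4).

### C. Organization of The Paper

Section II defines the game and Section III states the results. Sections IV–VII prove the four theorems, and Section VIII concludes. Two auxiliary lemmas are proved in the appendices.

### D. Notation

Logarithms are natural, $[N]=\{1,\dots,N\}$, and $x_+=\max\{x,0\}$. The restriction of a vector $y$ to a set $\mathcal S$ is $y_{\mathcal S}$. For a density $f$, we write $f_\mu(x)=f(x-\mu)$. Total variation distance is $\mathsf{TV}(P,P')=\sup_A|P(A)-P'(A)|$. The symbol $\|\cdot\|$ denotes the Euclidean norm of a vector and the operator norm of a matrix, and $G^+$ is the pseudoinverse of $G$. All maps and sets are measurable.

## II. Problem Formulation

### A. Informal Problem Setting

Each node is assigned one real code symbol. An honest node reports its symbol with noise uniform on $[-\Delta,\Delta]$. Suppose that the DC accepts only if some codeword lies within $\Delta$ of every report.

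To have a false codeword accepted, the adversary needs every honest report to stay within $\Delta$ of it. If the false codeword is off by a small $\mu_i$ at honest node $i$, that report exposes it with probability $|\mu_i|/2\Delta$. Hence $h$ honest nodes jointly expose discrepancies of order $\Delta/h$. Each of them *checks* about $\log h$ nats, although it *carries* only a constant number. This suggests that $h\log h\approx NC$ should be enough to protect $NC$ nats, and we show that this is the exact threshold.

### B. Formal Problem Setting

The data $u$ is uniform on $[-M,M]^K$, where $K/N\to R\in(0,\infty)$. The honest set $\mathcal H$ is a uniformly random subset of $[N]$ of known size $h=h(N)\ge1$, independent of $u$. The adversarial set is $\mathcal T=[N]\setminus\mathcal H$. The DC does not know $\mathcal H$.

The DC publishes a strategy $\pi=(c,\mathsf{Reg},\mathsf{est})$. It consists of a code $c:[-M,M]^K\to[-M,M]^N$, an acceptance region $\mathsf{Reg}\subseteq\mathbb R^N$, and an estimator $\mathsf{est}:\mathbb R^N\to[-M,M]^K$. The honest nodes report
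$$y_i=c_i(u)+n_i,\qquad i\in\mathcal H,$$
where the $n_i$ are i.i.d. with a known symmetric density $f$. The adversary sees $\pi$, $u$ and $\mathcal H$, and draws $y_{\mathcal T}$ from a conditional distribution $g$ of its choice. As in [5], this choice may depend arbitrarily on $u$, but the honest noise is independent of $(u,\mathcal H,y_{\mathcal T})$. Define
$$\mathsf{PA}(g,\pi)=\Pr(y\in\mathsf{Reg}),\qquad \mathsf{MSE}(g,\pi)=\frac1K\,\mathbb E\big[\|u-\mathsf{est}(y)\|^2\,\big|\,y\in\mathsf{Reg}\big].$$
In [1], the estimator is the conditional mean under $g$ and is not fixed in advance. Theorem 2 and its proof cover both conventions.

The utilities are $Q_{\mathsf{DC}}(\mathsf{MSE},\mathsf{PA})$ and $Q_{\mathsf{AD}}(\mathsf{MSE},\mathsf{PA})$. Both functions are continuous on $(0,\infty)\times(0,1]$ and are extended to $\mathsf{MSE}=0$ by monotone limits. The function $Q_{\mathsf{DC}}$ is non-increasing in the error and non-decreasing in $\mathsf{PA}$, and $Q_{\mathsf{AD}}$ is strictly increasing in both. We assume that certain rejection is the adversary's worst outcome. That is, strategies with $\mathsf{PA}=0$ are discarded, and
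$$\lim_{\alpha\downarrow0}Q_{\mathsf{AD}}(x',\alpha)<Q_{\mathsf{AD}}(x,1)\qquad\text{for all }x,x'>0. \tag{1}$$
This holds for $\mathsf{PA}\cdot(1+\mathsf{MSE})$, and for the utilities $\log\mathsf{MSE}+\lambda\log\mathsf{PA}$ of Examples 1 and 2 in [1]. It excludes the non-cooperative Example 3 of that paper.

**Definition 1.** A sequence $(\pi_N)$ is *admissible* if the reports of $N$ honest nodes are accepted with probability tending to one. A sequence $(g_N)$ is a *best response* if the adversary's utility under $(g_N,\pi_N)$ is within $o(1)$ of its supremum over $g$. An admissible sequence is a *Stackelberg equilibrium strategy* if it maximizes, among admissible sequences, the infimum over best responses of $\liminf_N Q_{\mathsf{DC}}(\mathsf{MSE},\mathsf{PA})$.

Admissibility says that the system must work when nobody attacks it. It plays the role of the constraint $\eta\ge2$ in [1].

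## III. Main Results

We first solve a coding problem in which the utilities do not appear.

**Definition 2.** A rate $r\ge0$ is *achievable* if, for all large $N$, there are $L\ge e^{rN}$ codewords $x(1),\dots,x(L)\in[-M,M]^N$ and a decoder $\mathbb R^N\to[L]\cup\{\mathsf{reject}\}$ with the following properties, for some $\varepsilon_N\to0$.

* *Completeness.* For every $w$, if all $N$ nodes honestly report $x(w)$, the decoder outputs $w$ with probability at least $1-\varepsilon_N$.
* *Soundness.* For every $w$, every $\mathcal H$ of size $h$ and every $y_{\mathcal T}$, if $y_{\mathcal H}=x_{\mathcal H}(w)+n_{\mathcal H}$, the decoder outputs a message other than $w$ with probability at most $\varepsilon_N$.

The supremum of the achievable rates is denoted by $C^*$.

Two features of the noise determine $C^*$. The first is the Shannon capacity $C=\sup I(X;X+n)$, taken over inputs $X\in[-M,M]$. We assume that it is finite. The second is the size of the smallest shift that is visible in the extreme values of $N$ noise samples.

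**Definition 3.** Let $\ell_N\to\infty$ with $\ell_N=O(\log N)$. The noise has *resolution* $\ell_N$ if the following hold for every $\delta\in(0,1)$.

* **(R1)** There are numbers $\Delta_N$ such that $N\Pr(|n|>\Delta_N)\to0$ and, for large $N$,
$$\Pr\big(n>\Delta_N-e^{-(1-\delta)\ell_N}\big)\ge(\log N)^3/N .$$
* **(R2)** For every $p\in(0,1)$, we have $\int(pf_\mu-f)_+=o(1/N)$ uniformly over $|\mu|\le e^{-(1+\delta)\ell_N}$.

**Lemma 1.**

1. *Let $f(x)=(\Delta^2-x^2)^{\theta-1}\varphi(x)$ on $(-\Delta,\Delta)$ and $f=0$ elsewhere, where $\theta>0$ and $\varphi$ is even, positive and continuous on $[-\Delta,\Delta]$. Then the resolution is $(\log N)/\theta$. In particular, uniform and truncated Gaussian noise have resolution $\log N$.*
2. *Gaussian noise has resolution $\frac12\log\log N$.*
3. *Every symmetric density with bounded support satisfies (R1) for some sequence $\ell_N$ as above.*

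The proof is in Appendix A.

**Theorem 1.** *Suppose that the noise has resolution $\ell_N$ and that $h\ell_N/N\to\kappa\in[0,\infty]$. Then*
$$C^*=\min\{C,\kappa\}.$$
*The inequality $C^*\ge\min\{C,\kappa\}$ needs only (R1). At any rate above $\kappa$, every complete code admits an attack under which a wrong message is accepted with probability tending to one, for uniformly random $w$ and $\mathcal H$.*

The proof is in Section IV. The number of honest nodes at which $C^*$ reaches $C$ is as follows.

| Honest noise | Threshold on $h$ |
|---|---|
| Uniform or truncated Gaussian | $CN/\log N$ |
| Bounded, with edge exponent $\theta$ | $\theta CN/\log N$ |
| Gaussian | $2CN/\log\log N$ |

**Remark 1.** By Lemma 1(3), any fixed positive fraction of honest nodes gives $C^*=C$ for every bounded noise. Soundness holds for every set $\mathcal H$, so symbols may also be grouped into larger nodes. For instance, two nodes with long reports, one of them adversarial, support the same rate as two honest nodes.

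We now return to the game. Let $D(\cdot)$ be the distortion–rate function of the uniform distribution on $[-M,M]$ under squared error, with rate in nats. It is positive, continuous and decreasing on $[0,\infty)$.

**Theorem 2.** *Under the hypotheses of Theorem 1, let*
$$D^*=D\big(\min\{C,\kappa\}/R\big).$$

1. *For every admissible sequence and every best response, $\liminf_N\mathsf{MSE}\ge D^*$.*
2. *There is an admissible sequence, independent of both utility functions, for which every best response satisfies $(\mathsf{MSE},\mathsf{PA})\to(D^*,1)$.*

*Consequently, this sequence is a Stackelberg equilibrium strategy, and the equilibrium is $(\mathsf{MSE}^*,\mathsf{PA}^*)=(D^*,1)$.*

The proof is in Section V. When $\kappa\ge C$, the value $D^*=D(C/R)$ is the Shannon limit for $N$ honest nodes, and imitating honest nodes is a best response. When $\kappa<C$, the adversary attains $D^*$ through Algorithm 1, with $\delta\downarrow0$. It substitutes data that agree with the truth at the honest positions to within the resolution, and uses a few of its own nodes as decoys to hide what remains.

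> **Algorithm 1: The decoy attack** (parameter $\delta\in(0,1)$)
>
> 1. Add uniformly chosen adversarial nodes to $\mathcal H$ to form a set $\mathcal S$ of size $h'=\lceil(1+\delta)h\rceil$. Let $p=h/h'$.
> 2. Partition $[-M,M]$ into $\lceil2Me^{(1+\delta)\ell_N}\rceil$ equal intervals. Let $V$ record which interval contains $c_i(u)$, for each $i\in\mathcal S$.
> 3. Draw a fresh $u'$ from the conditional law of $u$ given $(\mathcal S,V)$. Let $\mu_i=c_i(u)-c_i(u')$.
> 4. Each $i\in\mathcal T$ reports $c_i(u')$ plus independent noise. The noise has density $f$ if $i\notin\mathcal S$, and density $\psi_{\mu_i}\propto(f-pf_{\mu_i})_+$ if $i\in\mathcal S$.

**Example 1.** Let the noise be uniform on $[-\Delta,\Delta]$, with $M/\Delta$ an integer, so that $C=\log(1+M/\Delta)$. Take $K=N$ and $h=\lceil CN/\log N\rceil$. The Gaussian bound $D(r)\le(M^2/3)e^{-2r}$ gives $D^*<\Delta^2/3$. The DC thus obtains $N$ values from $N$ nodes, with a smaller average error than that of a single honest report. If it were told $\mathcal H$ and discarded the other reports, it would receive only $hC=o(N)$ nats, and its error would tend to the prior variance $M^2/3$.

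The codes in Theorems 1 and 2 are nonlinear. The next result uses a linear code. Fix an integer $q\ge2$ and a step $\Lambda\in(2\Delta,4\Delta]$. Let $\mathcal U$ consist of $q$ points with spacing $\Lambda$, centered at zero. Consider $N\times K$ generator matrices
$$G=\begin{bmatrix}I_K\\0\end{bmatrix}+F,\qquad F_{ij}=0\ \text{ for } j\ge i. \tag{2}$$

> **Algorithm 2: Successive decoding**
>
> For $i=1,\dots,N$, compute $\tilde y_i=y_i-\sum_{j\le\min\{i-1,K\}}F_{ij}\hat u_j$.
>
> * If $i\le K$, let $\hat u_i$ be the point of $\mathcal U$ within $\Delta$ of $\tilde y_i$. Reject if there is none.
> * If $i>K$, reject if $|\tilde y_i|>\Delta$.
>
> If no step rejects, output $\hat u$.

**Theorem 3.** *Let $f$ be supported on $[-\Delta,\Delta]$ and bounded below there by $f_0>0$. Let $K=N-\lceil N/\log N\rceil$, let $u$ have any given distribution on $\mathcal U^K$, and suppose that $\liminf h\log N/N>\log q$. There are matrices $G$ of the form (2) such that the code $c(u)=Gu$ has the following properties.*

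1. *If all nodes are honest, Algorithm 2 outputs $u$ with probability one.*
2. *Uniformly over adversarial strategies, it outputs a vector other than $u$ with probability $o(1)$.*
3. *With probability $1-o(1)$, we have $\|Fu\|_\infty\le(\log N)^{-1/4}$.*

The proof is in Section VI.

**Remark 2.** The decoder uses $O(N^2)$ arithmetic operations. For uniform data and uniform noise, Theorem 1 shows that no code with bounded symbols can lower the constant $\log q$. If $u=Az$ is a matrix–vector product, node $i$ receives row $i$ of $GA$ and computes one inner product, as it would without coding.

Finally, we consider real data, a fixed number of nodes and long reports. Fix $G\in\mathbb R^{N\times K}$. The data is a matrix $U\in\mathbb R^{K\times d}$ with an arbitrary distribution. An honest node $i$ reports row $i$ of $GU$ plus noise with i.i.d. symmetric entries, bounded by $\Delta$ and of variance $\sigma^2>0$. The reports form a matrix $Y\in\mathbb R^{N\times d}$. The DC outputs $G^+Y$, and the loss $\mathcal L$ is the average squared entry of $G^+Y-U$. For a set $\mathcal S$ of rows, let
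$$D_{\mathcal S}=\frac{\sigma^2}{K}\operatorname{tr}\big(G_{\mathcal S}^\top G_{\mathcal S}\big)^{-1}.$$
This is the least-squares error obtained from honest reports on $\mathcal S$.

**Theorem 4.** *Suppose that every $h$ rows of $G$ have rank $K$, so that $N-h$ is less than the minimum distance. There is an absolute constant $A_0$ with the following property. Let $\epsilon=A_0(\Delta/\sigma)^2\sqrt{(N+\log d)/d}\le1$, and let the DC accept if and only if*
$$\|(I-GG^+)Y\|\le(1+\epsilon)\sigma\sqrt d .$$
*Then all-honest reports are accepted with probability at least $1-4/d$. For every $\mathcal H$ and every adversarial strategy,*
$$\Pr\big(\text{accept and }\ \mathcal L>D_{[N]}+21\epsilon D_{\mathcal H}\big)\le4/d .$$
*As $d\to\infty$, every best response satisfies $(\mathsf{MSE},\mathsf{PA})\to(D_{[N]},1)$, where $\mathsf{MSE}=\mathbb E[\mathcal L\mid\text{accept}]$.*

The proof is in Section VII. Constraining an agent through the empirical statistics of many reports is a known idea in mechanism design [15] and in Byzantine computation [16].

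**Remark 3.** For Reed–Solomon codes, Theorem 4 replaces $h\ge|\mathcal T|+K$ by $h\ge K$. The rank condition is needed, since otherwise the adversary can add an arbitrarily large codeword supported on $\mathcal T$. For the question in [6], the theorem separates three roles. The minimum distance determines how many adversaries are tolerated. The conditioning of $G$ determines the limiting error. The conditioning of its submatrices affects only the correction term.

## IV. Proof of Theorem 1

### A. Achievability

Fix $0<r<\min\{C,\kappa\}$. Soundness for a given size of $\mathcal H$ implies soundness for larger sizes, by conditioning on the extra honest reports. We may therefore decrease $h$ and assume that $r<\kappa<\infty$. Then $h=o(N)$ and $h=\Omega(N/\log N)$.

**Lemma 2.** *There are an input $X$ with a bounded density on $[-M,M]$ and a quantizer $y\mapsto\bar y$ with a finite range $\mathcal Z$ such that $I(X;\overline{X+n})>r$.*

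The proof is in Appendix B. Let $\beta$ bound the density of $X$. Put $P(z|x)=\Pr(\overline{x+n}=z)$ and $P(z)=\mathbb E\,P(z|X)$. Choose $\delta\in(0,1)$ with
$$r+\delta<I(X;\overline{X+n}),\qquad r<(1-\delta)^2\kappa .$$
Let $s=e^{-(1-\delta)\ell_N}$, and take $\Delta_N$ from (R1). We say that $y$ *matches* $x\in[-M,M]^N$ if
$$\prod_{i=1}^N\frac{P(\bar y_i|x_i)}{P(\bar y_i)}\ge e^{N(r+\delta)} \tag{3}$$
and
$$|y_i-x_i|\le\Delta_N\quad\text{for all } i. \tag{4}$$
A ratio with zero denominator is read as zero. The decoder outputs $w$ if $x(w)$ is the only codeword that $y$ matches, and rejects otherwise.

Let $L=\lceil e^{rN}\rceil$, and draw $2L$ codewords with i.i.d. entries distributed as $X$. For each fixed $y$, the product in (3) has mean at most one over a random codeword. Hence
$$\Pr\big(\text{(3) holds for } y \text{ and } x(w')\big)\le e^{-N(r+\delta)}. \tag{5}$$
Fix $w$. We show that each of the following three properties holds with probability $1-o(1)$ over the codebook.

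**(P1)** *With probability $1-o(1)$ over the noise, $x(w)+n$ matches $x(w)$ and no other codeword.*

Average over the codebook. For $x(w)$, condition (3) fails with probability $o(1)$ by the law of large numbers, and (4) fails with probability $o(1)$ by (R1). By (5), another codeword is matched with probability at most $2Le^{-N(r+\delta)}$. Markov's inequality gives (P1).

**(P2)** *For every $w'\ne w$, fewer than $(1-\delta)h$ coordinates $i\in[N]$ satisfy $|x_i(w)-x_i(w')|<s$.*

Put $k=\lceil(1-\delta)h\rceil=o(N)$. The failure probability is at most
$$2L\binom Nk(2\beta s)^k=\exp\big(N(r-(1-\delta)^2\kappa+o(1))\big)\to0 .$$

For the third property, fix $\mathcal H$ and $z\in\mathcal Z^{\mathcal T}$. Consider reports with $y_{\mathcal H}=x_{\mathcal H}(w)+n_{\mathcal H}$ and $\bar y_{\mathcal T}=z$. For $w'\neq w$, let $Z_{w'}(\mathcal H,z)$ be the probability over $n_{\mathcal H}$ that $x(w')$ satisfies (3), and satisfies (4) on $\mathcal H$.

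**(P3)** *For all $\mathcal H$ and $z$, we have $\sum_{w'\ne w}\min\{Z_{w'}(\mathcal H,z),N^{-3}\}\le1/N$.*

Condition on $x(w)$. The variables $\xi_{w'}=\min\{N^3Z_{w'},1\}$ are then independent and lie in $[0,1]$. By (5) and Fubini's theorem, their means sum to at most $2LN^3e^{-N(r+\delta)}$, which is at most one for large $N$. Since $e^\xi\le1+2\xi$ on $[0,1]$,
$$\Pr\Big(\sum_{w'\ne w}\xi_{w'}>N^2\Big)\le e^{-N^2}\prod_{w'\neq w}\mathbb E\,e^{\xi_{w'}}\le e^{2-N^2}.$$
A union bound over the at most $(2|\mathcal Z|)^N$ pairs $(\mathcal H,z)$ gives (P3).

Next we show that, under (P2), the truncation in (P3) has no effect. For any $\mathcal H$ and $w'\ne w$, at least $\delta h$ honest coordinates have $|x_i(w)-x_i(w')|\ge s$. By symmetry of $f$ and (R1), each of them independently violates (4) for $x(w')$ with probability at least $(\log N)^3/N$. Therefore, for large $N$,
$$Z_{w'}(\mathcal H,z)\le\exp\big(-\delta h(\log N)^3/N\big)\le e^{-\Omega(\log^2N)}\le N^{-3}.$$
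Thus (P2) and (P3) imply that, for every $\mathcal H$ and every real vector $y_{\mathcal T}$, a wrong codeword is matched with probability at most $1/N$.

Some codebook has at least $L$ indices $w$ satisfying (P1)–(P3). Keep $L$ of them and delete the rest. Deletion creates no new matches, so the remaining code is complete and sound. $\blacksquare$

### B. Converse

Completeness alone gives $C^*\le C$, by Shannon's converse. For the other bound, we may assume that $\kappa<\infty$. Then $h=o(N)$, so Algorithm 1 is well defined for large $N$.

**Lemma 3.** *Let $u$ be any random message or random vector, and let $c$ take values in $[-M,M]^N$. In Algorithm 1:*

1. *$\mathcal S$ is independent of $u$, the variable $u'$ has the same law as $u$, and $u,u'$ are conditionally independent given $(\mathcal S,V)$.*
2. *$V$ takes at most $\exp\big(N((1+\delta)^2\kappa+o(1))\big)$ values.*
3. *Let $y^\circ=c(u')+n^\circ$, where $n^\circ$ is an independent vector of $N$ honest noises. The laws of $(u,u',y)$ and $(u,u',y^\circ)$ are within $o(1)$ in total variation.*

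*Proof.* The first two statements follow from the construction. For the third, let $|\mu|\le e^{-(1+\delta)\ell_N}$ and put $\omega_\mu=\int(pf_\mu-f)_+$. Since $p\le1/(1+\delta)$, condition (R2) gives $\omega_\mu=o(1/N)$, uniformly in $\mu$. The decoy density is
$$\psi_\mu=\frac{(f-pf_\mu)_+}{1-p+\omega_\mu}.$$
The mixture $m_\mu=pf_\mu+(1-p)\psi_\mu$ is at most $\max\{f,pf_\mu\}$ pointwise, so
$$\mathsf{TV}(m_\mu,f)=\int(m_\mu-f)_+\le\omega_\mu. \tag{6}$$
Also $m_\mu-f_\mu=(1-p)(\psi_\mu-f_\mu)$. Translation is continuous in $L^1$, so there is $\tau=\tau_N\to0$ such that, for all these $\mu$,
$$\mathsf{TV}(\psi_\mu,f_\mu)\le\frac{\omega_\mu+\mathsf{TV}(f,f_\mu)}{1-p}\le\tau. \tag{7}$$

Condition on $(u,u',\mathcal S)$. Then $|\mu_i|\le e^{-(1+\delta)\ell_N}$ for all $i\in\mathcal S$. Steps 2 and 3 use $\mathcal H$ only through $\mathcal S$, so $\mathcal H$ is still a uniform $h$-subset of $\mathcal S$. Given $\mathcal H$, the residuals $y_i-c_i(u')$ are independent. They have density $f_{\mu_i}$ on $\mathcal H$, density $\psi_{\mu_i}$ on $\mathcal S\setminus\mathcal H$, and density $f$ elsewhere.

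By (7), the densities $f_{\mu_i}$ and $\psi_{\mu_i}$ share a common component of mass $1-\tau$. We may therefore generate the residuals by marking each $i\in\mathcal S$ independently with probability $\tau$, and consulting the label "honest" or "decoy" only at marked positions. If $k$ positions are marked, their labels are $k$ draws without replacement from an urn of $h'$ balls of two colors.

Diaconis and Freedman [17, Theorem 4] show that such draws are within total variation $2k/h'$ of draws with replacement. Since $\mathbb Ek=\tau h'$, making the labels independent changes the law of the residuals by at most $2\tau$. With independent labels, the residuals on $\mathcal S$ are independent with densities $m_{\mu_i}$. By (6), the original residual vector is within $2\tau+N\sup_\mu\omega_\mu=o(1)$ of $f^{\otimes N}$. $\blacksquare$

Now take a complete code of rate $r>\kappa$, and choose $\delta$ with $(1+\delta)^2\kappa<r$. Apply Lemma 3 to a uniform message $w$. By part 3 and completeness, the decoder outputs the substitute $w'$ with probability $1-o(1)$. By part 1, $w'$ is a randomized guess of $w$ based on $V$ and on a set independent of $w$. Hence $\Pr(w'=w)$ is at most the number of values of $V$ divided by $L$, which tends to zero by part 2. This completes the proof of Theorem 1. $\blacksquare$

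## V. Proof of Theorem 2

The following lemma removes the utilities from the problem.

**Lemma 4.** *Let $D^*>0$, and consider a sequence of DC strategies under which $\mathsf{MSE}$ is bounded by a constant. Consider two conditions.*

* *(a) For every $\delta>0$, some sequence of attacks has $\mathsf{PA}\to1$ and $\liminf\mathsf{MSE}\ge D^*-\delta$.*
* *(b) $\sup_g\ \mathsf{PA}\cdot(\mathsf{MSE}-D^*)\le o(1)$.*

*Under (a), every best response has $\liminf\mathsf{MSE}\ge D^*$. Under (a) and (b), every best response has $(\mathsf{MSE},\mathsf{PA})\to(D^*,1)$.*

*Proof.* By (a) and continuity, a best response satisfies
$$Q_{\mathsf{AD}}(\mathsf{MSE},1)\ge Q_{\mathsf{AD}}(\mathsf{MSE},\mathsf{PA})\ge Q_{\mathsf{AD}}(D^*,1)-o(1). \tag{8}$$
Strict monotonicity gives the first claim. By (1), (8) and the bound on $\mathsf{MSE}$, the value of $\mathsf{PA}$ stays away from zero. Condition (b) then yields $\mathsf{MSE}\to D^*$. By (8), any limit point $\alpha$ of $\mathsf{PA}$ has $Q_{\mathsf{AD}}(D^*,\alpha)\ge Q_{\mathsf{AD}}(D^*,1)$, so $\alpha=1$. $\blacksquare$

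In our game, $\mathsf{MSE}\le4M^2$. It remains to verify the two conditions.

### A. Condition (a) Holds for Every Admissible Sequence

We use the rate–distortion converse: for any observation $y$ and any estimator,
$$\tfrac1K\,\mathbb E\|u-\mathsf{est}(y)\|^2\ge D\big(I(u;y)/K\big). \tag{9}$$
Since the loss is bounded, conditioning on an event of probability $1-o(1)$ changes its mean by $o(1)$. The same is true of an $o(1)$ change in total variation. Both statements are uniform over estimators.

If the adversary imitates honest nodes, admissibility gives $\mathsf{PA}\to1$, and $I(u;y)\le NC$. Hence $\liminf\mathsf{MSE}\ge D(C/R)$.

If $\kappa<C$, let the adversary run Algorithm 1. The vector $y^\circ$ of Lemma 3 has exactly the law of all-honest reports, so again $\mathsf{PA}\to1$. By data processing and Lemma 3,
$$I(u;y^\circ)\le I(u;\mathcal S,V)=I(u;V\mid\mathcal S)\le N\big((1+\delta)^2\kappa+o(1)\big).$$
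Applying (9) to $y^\circ$ gives $\liminf\mathsf{MSE}\ge D((1+\delta)^2\kappa/R)$. Since $\delta$ is arbitrary and $D$ is continuous, (a) follows.

### B. Condition (b) Holds for Some Admissible Sequence

If $C^*=0$, the DC accepts everything and outputs zero, which gives error $M^2/3=D(0)$.

Otherwise, fix $0<r<C^*$ and $\delta>0$. The rate–distortion theorem provides a quantizer with at most $e^{rN}$ points in $[-M,M]^K$ whose error per coordinate exceeds $D(r/R)+\delta$ with probability $o(1)$. Encode the index of the quantizer point with a code from Theorem 1. Accept when the decoder returns an index, and output the corresponding point.

Let $r\uparrow C^*$ and $\delta\downarrow0$ sufficiently slowly with $N$. The resulting sequence is admissible by completeness. For some $\varepsilon_N\to0$, its quantization error exceeds $D^*+\varepsilon_N$ with probability at most $\varepsilon_N$. Conditioning on $(u,\mathcal H,y_{\mathcal T})$ and using soundness, a wrong index is accepted with probability at most $\varepsilon_N$ under any $g$. Therefore
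$$\mathsf{PA}\cdot(\mathsf{MSE}-D^*)\le\varepsilon_N+8M^2\varepsilon_N .$$
Replacing the estimator by the conditional mean can only reduce the left side. This proves (b).

Lemma 4 now gives both parts of the theorem. By part 1, no admissible sequence gives the DC more than $Q_{\mathsf{DC}}(D^*,1)$ in the limit, and by part 2 this value is attained. $\blacksquare$

## VI. Proof of Theorem 3

Part 1 follows by induction on $i$ for every matrix of the form (2), because $\Lambda>2\Delta$.

By handing randomly chosen honest nodes to the adversary, we may assume that $h=\lceil\kappa N/\log N\rceil$ for a constant $\kappa>\log q$. Choose $\delta\in(0,1)$ with $(1-\delta)^3\kappa>\log q$. Draw the entries $F_{ij}$ with $j<i$ independently from $\mathcal N(0,\varsigma^2)$, where $\varsigma=1/(\sqrt N\log N)$.

Fix $u$. Each $(Fu)_i$ is Gaussian with standard deviation at most $q\Lambda/\log N$. A union bound shows that the inequality in part 3 holds with probability $1-o(1)$ over $F$.

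For $u'\in\mathcal U^K$, define
$$\mu_i(u')=\big(F(u-u')\big)_i,\qquad \rho_i(u')=f_0\min\big\{\operatorname{dist}(\mu_i(u'),\Lambda\mathbb Z),\ \Lambda-2\Delta\big\}.$$
These quantities depend only on the coordinates of $u'$ before $i$.

**Claim 1.** *With probability $1-o(1)$ over $(F,\mathcal H)$, uniformly in $u$,*
$$\sum_{i\in\mathcal H}\rho_i(u')\ge\log N\qquad\text{for all }u'\ne u. \tag{10}$$

*Proof.* Let $h_j$ be the number of honest indices larger than $j$. Chernoff's bound remains valid for sampling without replacement [18]. It shows that, with probability $1-o(1)$,
$$h_j\ge(1-\delta)\kappa\,\frac{N-j}{\log N}=\Omega\Big(\frac N{\log^2N}\Big)\qquad\text{for all }j\le K .$$
Fix such an $\mathcal H$. If (10) fails for $u'$, then for each $j\le K$, at least $(1-\delta)h_j$ honest indices $i>j$ have $\rho_i(u')<\log N/(\delta h_j)$. At these indices,
$$\operatorname{dist}(\mu_i(u'),\Lambda\mathbb Z)\le N^{-1+o(1)}. \tag{11}$$

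A unimodal density $\phi$ satisfies $\sum_{m\in\mathbb Z}\phi(x+m\Lambda)\le1/\Lambda+\max\phi$. Hence a Gaussian variable with standard deviation at least $\nu$ lies within $s$ of $\Lambda\mathbb Z$ with probability at most $2s(1/\Lambda+1/\nu)$. For fixed $u'$, the $\mu_i(u')$ are independent Gaussian variables. Put $k=\lceil N^{1-\delta}\rceil$ and consider two cases.

*Case 1: $u'$ differs from $u$ in at least $k$ places.* Let $j$ be the position of the $k$-th difference. For $i>j$, the standard deviation of $\mu_i(u')$ is at least $\varsigma\Lambda\sqrt k=N^{-\delta/2-o(1)}$. Thus (11) has probability at most $N^{-1+\delta/2+o(1)}$. For large $N$, the probability that (10) fails for $u'$ is at most
$$2^{h_j}N^{-(1-\delta/2-o(1))(1-\delta)h_j}\le N^{-(1-\delta)^2h_j}\le e^{-(1-\delta)^3\kappa(N-j)} .$$
At most $(Nq)^kq^{N-j}$ vectors $u'$ correspond to a given $j$. Since $N-j\ge N/\log N$, the total contribution is at most
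$$N(Nq)^k\exp\Big(-\big((1-\delta)^3\kappa-\log q\big)\frac N{\log N}\Big)\to0 .$$

*Case 2: $u'\neq u$ differs from $u$ in fewer than $k$ places.* Take $j=K$. For $i>K$, the standard deviation is at least $\varsigma\Lambda$, so (11) has probability at most $N^{-1/2+o(1)}$. The same argument bounds the failure probability by $e^{-h_K}=e^{-\Omega(N/\log^2N)}$. There are at most $(Nq)^k$ such vectors, so this contribution also vanishes. $\blacksquare$

**Claim 2.** *If (10) holds, then for every $y_{\mathcal T}$, Algorithm 2 outputs a wrong vector with probability at most $1/N$.*

*Proof.* Reveal the honest noises in increasing order of index. Suppose that the decoder reaches an honest index $i$. Let $\mu_i$ and $\rho_i$ be evaluated at the prefix decoded so far, so that both are determined by the past. With the convention $u_i=0$ for $i>K$, we have $\tilde y_i=u_i+\mu_i+n_i$.

The decoder rejects whenever $\mu_i+n_i\notin\Lambda\mathbb Z+[-\Delta,\Delta]$. Since $\Lambda\le4\Delta$, the interval $\mu_i+[-\Delta,\Delta]$ meets the complement of this set in length at least $\min\{\operatorname{dist}(\mu_i,\Lambda\mathbb Z),\Lambda-2\Delta\}$. The conditional probability of rejection is therefore at least $\rho_i$.

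Let $J_i$ equal zero if the decoder has rejected by step $i$, and $\exp(\sum_{j\in\mathcal H,\,j\le i}\rho_j)$ otherwise. Since $(1-\rho)e^\rho\le1$, this is a nonnegative supermartingale with $J_0=1$. By (10), a wrong output forces $J_N\ge N$. Markov's inequality completes the proof. $\blacksquare$

Finally, average over $u$. Some matrix $F$ satisfies both (10) and the inequality in part 3 with probability $1-o(1)$ over $(u,\mathcal H)$. For this $F$, Claim 2 gives part 2. $\blacksquare$

## VII. Proof of Theorem 4

Condition on $U$, $\mathcal H$ and the adversarial reports. Write
$$W=\frac{Y-GU}{\sigma\sqrt d}=W_{\mathcal H}+W_{\mathcal T},$$
where each summand keeps the indicated rows and is zero elsewhere. Let the columns of $O$ be an orthonormal basis of the row space of $W_{\mathcal T}$. There are at most $N$ of them.

We use [19, Theorem 4.6.1]. If an $m\times k$ matrix has independent, centered, isotropic rows of sub-Gaussian norm at most $B$, then its singular values lie within $O(B^2(\sqrt k+t))$ of $\sqrt m$ with probability at least $1-2e^{-t^2}$. Apply this with $B=O(\Delta/\sigma)$ and $t=\sqrt{\log d}$ to two matrices: the transpose of the honest rows of $\sqrt d\,W$, and the honest rows of $\sqrt d\,WO$. For a suitable $A_0$, with probability at least $1-4/d$,
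$$(1-\epsilon)\|z_{\mathcal H}\|\le\|z^\top W_{\mathcal H}\|\le(1+\epsilon)\|z_{\mathcal H}\|\ \text{ for all }z\in\mathbb R^N,\qquad \|W_{\mathcal H}O\|\le\epsilon. \tag{12}$$
When all nodes are honest, (12) implies acceptance, which is the first assertion.

Now suppose that (12) holds and the DC accepts. Let $a^\top$ be a row of $G^+$, and let $b^\top$ be the same row of $G_{\mathcal H}^+$, padded with zeros on $\mathcal T$. Put $v=a-b$. Then $G^\top v=0$, while $a$ lies in the range of $G$. Hence
$$\|b\|^2=\|a\|^2+\|v\|^2,\qquad v_{\mathcal T}=a_{\mathcal T},\qquad\|v^\top W\|\le(1+\epsilon)\|v\|. \tag{13}$$
The last inequality comes from the acceptance rule.

The adversary therefore makes the same contribution $e=a^\top W_{\mathcal T}=v^\top W_{\mathcal T}$ to the estimation error $a^\top W$ and to the parity check $v^\top W$. By (12) and (13), $\|e\|\le2(1+\epsilon)\|v\|\le4\|b\|$. Since $e$ lies in the row space of $W_{\mathcal T}$, for $z\in\{a,v\}$ we have
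$$\Big|\,\|z^\top W\|^2-\|e\|^2-\|z^\top W_{\mathcal H}\|^2\Big|\le2\|e\|\,\|z^\top W_{\mathcal H}O\|\le8\epsilon\|b\|^2 .$$
Eliminating $\|e\|^2$ between the two cases gives
$$\begin{aligned}\|a^\top W\|^2&\le(1+\epsilon)^2\|v\|^2-(1-\epsilon)^2\|v_{\mathcal H}\|^2+(1+\epsilon)^2\|a_{\mathcal H}\|^2+16\epsilon\|b\|^2\\&\le\|v_{\mathcal T}\|^2+\|a_{\mathcal H}\|^2+21\epsilon\|b\|^2\\&=\|a\|^2+21\epsilon\|b\|^2 .\end{aligned}$$
Summing over the $K$ rows and multiplying by $\sigma^2/K$ yields $\mathcal L\le D_{[N]}+21\epsilon D_{\mathcal H}$. This is the second assertion.

Even when (12) fails, acceptance and the bound on the honest noise give
$$\|a^\top W\|\le\|v^\top W\|+\|b^\top W_{\mathcal H}\|\le\big(2+\sqrt N\Delta/\sigma\big)\|b\|.$$
The accepted loss is thus bounded independently of $d$. Together with the second assertion, this gives condition (b) of Lemma 4 with $D^*=D_{[N]}$. If the adversary imitates honest nodes, then (12) with $\mathcal H=[N]$ gives acceptance and $\mathcal L\ge(1-\epsilon)^2D_{[N]}$, so condition (a) holds. Lemma 4 proves the last assertion. $\blacksquare$

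## VIII. Conclusion

We determined the asymptotic equilibrium of the game of coding over all codes. Its information rate is the smaller of two quantities: what all the nodes can carry, and what the honest nodes can check. For the noises considered here, a vanishing fraction of honest nodes gives full liveness and the accuracy of a fully honest system. Linear codes meet the optimal trust threshold for fixed-point data, and they tolerate rational adversaries up to their detection radius for high-dimensional real data.

These results rely on a known noise law and on the adversary not seeing the honest noise. The gain over the erasure bound grows at most logarithmically, so Theorems 1–3 concern large $N$. The exact equilibrium at finite $N$, and the capacity for noises such as the Laplace distribution that fall outside Definition 3, remain open.

## Appendix A: Proof of Lemma 1

A change of variables gives
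$$\int(pf_\mu-f)_+=\int\big(pf(x)-f(x+\mu)\big)_+dx\le\Pr\big(f(n+\mu)<pf(n)\big). \tag{14}$$

**Part 1.** As $s\downarrow0$, we have $\Pr(n>\Delta-s)=\Theta(s^\theta)$. With $\Delta_N=\Delta$, the probability displayed in (R1) is $\Theta(N^{-(1-\delta)})$, so (R1) holds.

For (R2), let $A>1$ and $|x|\le\Delta-A|\mu|$. The ratios $(\Delta-x-\mu)/(\Delta-x)$ and $(\Delta+x+\mu)/(\Delta+x)$ lie within $1/A$ of one. Also $\varphi(x+\mu)/\varphi(x)\to1$ uniformly as $\mu\to0$. For a large enough $A=A(p,\theta)$ and small $\mu$, it follows that $f(x+\mu)\ge pf(x)$. Hence (14) is at most
$$\Pr(|n|>\Delta-A|\mu|)=O(|\mu|^\theta)=O(N^{-(1+\delta)}).$$

**Part 2.** We may take unit variance, since constant factors in the shifts do not affect the estimates below. Define $\Delta_N$ by $\Pr(n>\Delta_N)=1/(N\log N)$, so that $\Delta_N\sim\sqrt{2\log N}$. For $x\ge\Delta_N$ and $s>0$, we have $f(x-s)\ge f(x)e^{s\Delta_N-s^2/2}$. Taking $s=(\log N)^{-(1-\delta)/2}$ gives, for large $N$,
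$$\Pr(n>\Delta_N-s)\ge\frac{e^{\Omega((\log N)^{\delta/2})}}{N\log N}\ge\frac{(\log N)^3}N .$$
This is (R1).

For (R2), note that $f(x+\mu)/f(x)=e^{-\mu x-\mu^2/2}$. For small $\mu$, this is at least $p$ whenever $|\mu x|\le\frac12\log(1/p)$. If $|\mu|\le(\log N)^{-(1+\delta)/2}$, then (14) is at most $e^{-\Omega((\log N)^{1+\delta})}=o(1/N)$.

**Part 3.** Let $\Delta_N=\Delta$ be the right endpoint of the support. For large $N$, choose $s_N>0$ with $\Pr(n>\Delta-s_N)=(\log N)^3/N$. Then $s_N\to0$, and (R1) holds with $\ell_N=\min\{\log(1/s_N),\log N\}$. $\blacksquare$

## Appendix B: Proof of Lemma 2

Choose an input on $[-M,M]$ with $I(X;X+n)>r$. Mutual information is the supremum of its values over finite quantizations, so some finite quantizer satisfies $I(X;\overline{X+n})>r$. Fix this quantizer. Because $n$ has a density, the map $x\mapsto P(\cdot|x)$ is continuous. With $H$ denoting Shannon entropy,
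$$I(X;\overline{X+n})=H\big(\mathbb E\,P(\cdot|X)\big)-\mathbb E\,H\big(P(\cdot|X)\big).$$
This expression is continuous under weak convergence of the law of $X$. Laws with bounded densities are weakly dense among the laws on $[-M,M]$, so one of them also satisfies the strict inequality. $\blacksquare$
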